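\documentclass[onecolumn,romanappendices]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newcommand{\h}{\mathsf{H}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Rate--Reliability Tradeoff of Noncoherent Multiple-Antenna Rayleigh Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the maximum coding rate of the noncoherent multiple-input, multiple-output (MIMO) Rayleigh block-fading channel jointly in the blocklength, the error probability, and the signal-to-noise ratio (SNR) $\rho$. A closed-form approximation is derived. When the coherence interval $T$ is at least twice the number of transmit antennas, its error is of order $\log\log\rho$, uniformly over all blocklengths and all error probabilities up to $1/2$. For even $T$ and arbitrary numbers of antennas, it holds with an additional error of order $(\log\rho)/L$, where $L$ is the number of coherence intervals. In both cases this determines the high-SNR reliability function at every positive multiplexing gain, including those below the critical rate, and shows that pilots on at most $T/2$ antennas attain it. For short coherence intervals the sphere-packing and straight-line bounds are not tight. The converse instead compares the channel with its Fourier dual.
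\end{abstract}

\section{Introduction}\label{sec:intro}

Wireless links for control and automation must deliver short packets with very small error probabilities. Multiple antennas can raise the rate or lower the error probability, but every active transmit antenna adds fading coefficients that the receiver has to learn. The balance between these three effects is captured by the maximum coding rate $R^*(L,T,\epsilon,\rho)$ of the noncoherent Rayleigh block-fading channel \cite{MH99,durisi16}. Here $L$ is the number of coherence intervals spanned by a codeword, $T$ is their length, $\epsilon$ is the error probability, and $\rho$ is the SNR. The channel has $n_t$ transmit and $n_r$ receive antennas.

\begin{table}[!t]
\centering
\caption{Results on the maximum coding rate of MIMO Rayleigh block-fading channels}
\label{tab:summary}
\begin{tabular}{|p{3.7cm}|p{5.4cm}|p{1.8cm}|p{4.6cm}|}
\hline
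\textbf{Paper} & \textbf{Setting} & \textbf{Receiver} & \textbf{Result}\\\hline\hline
Zheng \& Tse \cite{ZT03}, Elia \emph{et al.} \cite{elia06}, Lu \cite{lu08} & $L$ fixed, $\rho\to\infty$, $T\geq n_t$ & coherent & DMT\\\hline
Luzzi \& Vehkalahti \cite{LV17} & $L\to\infty$ & coherent & algebraic codes with a constant gap to capacity\\\hline
Zheng \& Tse \cite{ZT02}, Yang \emph{et al.} \cite{YDR13} & $L\to\infty$, then $\rho\to\infty$ & noncoherent & high-SNR capacity\\\hline
Zheng \& Tse \cite{ZT02b} & $L$ fixed, $\rho\to\infty$, long coherence intervals & noncoherent & DMT\\\hline
Durisi \emph{et al.} \cite{durisi16} & $T\geq n_t+n_r$ & noncoherent & bounds that are evaluated numerically\\\hline
Qi \& Koch \cite{QK25} & $\epsilon$ fixed, $n_t\leq n_r$, $T\geq n_t+n_r$ & noncoherent & high-SNR normal approximation\\\hline
This paper & all $L$ and $\epsilon\leq1/2$; $T\geq 2n_t$ or $T$ even & noncoherent & closed form with a uniform error bound\\\hline
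\end{tabular}
\end{table}

The available closed-form results each describe one limit of $R^*$; see Table~\ref{tab:summary}. The high-SNR capacity was studied in \cite{ZT02,YDR13}. For fixed $\epsilon$, Qi and Koch \cite{QK25} obtained a high-SNR normal approximation in the sense of \cite{PPV10}, extending \cite{LKD20}, under the assumptions $n_t\leq n_r$ and $T\geq n_t+n_r$. They proposed it as a basis for analyzing how diversity, multiplexing, and channel estimation trade off at finite blocklength and SNR. A normal approximation, however, does not reach error probabilities that decay exponentially in $L$ or polynomially in $\rho$, which is where diversity competes with multiplexing in the leading term.

The diversity-multiplexing tradeoff (DMT) \cite{ZT03} covers polynomial decay in $\rho$, but for fixed $L$. Its noncoherent version \cite{ZT02b} is quoted in \cite{durisi16} for $T\geq 2n_\star+n_r+1$, where $n_\star\triangleq\min\{n_t,n_r,\lfloor T/2\rfloor\}$. Rate and diversity of training-based constellations were studied in \cite{EAD05}, and noncoherent error exponents at low SNR in \cite{RMZ07}.

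In this paper, we approximate $R^*$ with an error bound that holds uniformly in $L$ and $\epsilon$. The lower bound combines known ingredients, namely pilots and multi-block division-algebra codes \cite{elia06,TV06,lu08,LV17}. The main contribution is the converse for $n_t>T/2$. There, the sphere-packing bound suggests that more than $T/2$ antennas should be activated when high reliability is required. We show that, for even $T$ and long codes, no code realizes this gain. No unitary or pilot structure is assumed. To our knowledge, the high-SNR reliability function was not previously known in this regime.

Section~\ref{sec:model} describes the channel. Section~\ref{sec:main} states and discusses the main result, and Section~\ref{sec:proof} proves it. Section~\ref{sec:concl} lists what remains open. The longer auxiliary arguments are in the appendices.

\subsection*{Notation}
We write $N\triangleq n_r$. Logarithms are natural. The symbols $(\cdot)^\h$, $\|\cdot\|$, and $\|\cdot\|_{\mathrm F}$ denote the Hermitian transpose, the operator norm, and the Frobenius norm, and $|\cdot|$ is the Euclidean norm of a vector. The identity matrix is $\Id$, and $\preceq$ is the positive semidefinite order. Eigenvalues are listed in decreasing order.

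The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $T$, $n_t$, $n_r$, and, where it appears, a parameter $\kappa$. Constants with subscripts are fixed within a proof.

Under Lebesgue measure on $\mathbb C^{a\times b}$, the squared singular values $x_1\geq x_2\geq\cdots$ have a density proportional to \cite{telatar99}
\begin{equation}\label{eq:jac}
\prod_k x_k^{|a-b|}\prod_{k<k'}(x_k-x_{k'})^2\leq\prod_{k=1}^{\min\{a,b\}}x_k^{a+b-2k}.
\end{equation}

\section{System Model}\label{sec:model}

In coherence interval $\ell=1,\ldots,L$, the input $X_\ell\in\mathbb C^{T\times n_t}$ produces the output
\begin{equation}
Y_\ell=X_\ell H_\ell+W_\ell .
\end{equation}
The entries of all matrices $H_\ell\in\mathbb C^{n_t\times N}$ and $W_\ell\in\mathbb C^{T\times N}$ are independent $\mathcal{CN}(0,1)$ variables, independent of the input. Neither terminal knows their realizations. We assume $T\geq2$.

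An $(L,T,M,\epsilon,\rho)$ code has $M$ codewords $(X_1,\ldots,X_L)$ and a decoder whose error probability is at most $\epsilon$ for every codeword. Each codeword satisfies
\begin{equation}\label{eq:power}
\sum_{\ell=1}^L\|X_\ell\|_{\mathrm F}^2\leq LT\rho .
\end{equation}
The maximum coding rate $R^*(L,T,\epsilon,\rho)$ is the supremum of $(\log M)/(LT)$ over all such codes. The codes in our lower bound satisfy $\|X_\ell\|_{\mathrm F}^2\leq T\rho$ for every $\ell$. All results therefore also hold under the per-interval constraint of \cite{QK25}.

\section{Main Results}\label{sec:main}

\subsection{Uniform High-SNR Approximation}

For $m=1,\ldots,T-1$, let $r_m(d)$ be the piecewise linear function through the points
\begin{equation}\label{eq:points}
(d,r)=\left((m-k)(n_r-k),\ \Bigl(1-\frac mT\Bigr)k\right),\qquad k=0,\ldots,\min\{m,n_r\}
\end{equation}
with $r_m(d)=0$ for $d\geq mn_r$. This is the coherent DMT of $m$ transmit antennas, discounted by $m$ pilot symbols. Define
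\begin{equation}
r^*(d)\triangleq\max_{1\leq m\leq\min\{n_t,T/2\}}r_m(d),\qquad
r^{\mathrm{sp}}(d)\triangleq\max_{1\leq m\leq\min\{n_t,T-1\}}r_m(d).
\end{equation}
Each of these functions is $1$-Lipschitz and strictly decreasing until it reaches zero. We denote their inverses by $d_m(r)$, $d^*(r)$, and $d^{\mathrm{sp}}(r)$, extended by zero to large $r$.

\begin{Theorem}\label{thm:main}
There is a constant $A_0$, depending only on $T$, $n_t$, and $n_r$, with the following property. Let $L\geq1$, $\rho\geq16$, $0<\epsilon\leq1/2$, and
\begin{equation}
d\triangleq\frac{\log(1/\epsilon)}{L\log\rho}.
\end{equation}
Then
\begin{equation}\label{eq:main1}
r^*(d)\log\rho-A_0\log\log\rho\ \leq\ R^*(L,T,\epsilon,\rho)\ \leq\ r^{\mathrm{sp}}(d)\log\rho+A_0\log\log\rho .
\end{equation}
If $T$ is even, then for all $n_t$ and $n_r$ we further have
\begin{equation}\label{eq:main2}
R^*(L,T,\epsilon,\rho)\ \leq\ r^*(d)\log\rho+A_0\log\log\rho+A_0\frac{\log\rho}{L}.
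\end{equation}
\end{Theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

If $T\geq2n_t$, then $r^{\mathrm{sp}}=r^*$, and \eqref{eq:main1} determines $R^*$ to within $A_0\log\log\rho$ at every blocklength. This includes all antenna configurations of \cite{QK25} and permits $n_t>n_r$. For fixed $\epsilon$, the normal approximation of \cite{QK25} is more precise where it applies, because Theorem~\ref{thm:main} does not resolve the constant term or the dispersion.

Let $\epsilon^*(L,R,\rho)$ be the infimum of the error probabilities of codes of rate at least $R$. The reliability function is
\[
E(R,\rho)\triangleq\limsup_{L\to\infty}-\frac1L\log\epsilon^*(L,R,\rho).
\]

\begin{Corollary}\label{cor}
Let $0<r<r^*(0)$. If $T$ is even or $T\geq2n_t$, then
\begin{equation}
E(r\log\rho,\rho)=d^*(r)\log\rho+\mathcal O(\log\log\rho),\qquad\rho\to\infty
\end{equation}
and the same holds with the limit inferior in the definition of $E$. If $T\geq2n_t$, then for every fixed $L$
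\begin{equation}
\lim_{\rho\to\infty}-\frac{\log\epsilon^*(L,r\log\rho,\rho)}{\log\rho}=L\,d^*(r).
\end{equation}
\end{Corollary}
\begin{IEEEproof}
Solve \eqref{eq:main1} and \eqref{eq:main2} for $d$, using that $d^*$ is Lipschitz. For the first claim, the last term of \eqref{eq:main2} vanishes as $L\to\infty$.
\end{IEEEproof}

If $T$ is odd and $n_t>T/2$, the result is incomplete. The bounds in \eqref{eq:main1} agree in the leading term wherever $r^{\mathrm{sp}}(d)=r^*(d)$. Elsewhere, one can append an idle symbol to each interval and apply \eqref{eq:main2} with $T+1$. Thus, up to the stated error terms, no code carries more information per interval than pilot-assisted transmission with one extra symbol.

\subsection{Numerical Examples}

Table~\ref{tab:num} considers $T=6$, $n_t=4$, and $n_r=6$. The sphere-packing exponent $d^{\mathrm{sp}}$ exceeds $d^*$ for all $r<2/3$. The straight-line construction of \cite{SGB67}, anchored at the zero-rate value $d^*(0)=18$, does not close the gap either.

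\begin{table}[!h]
\centering
\caption{Error exponents per coherence interval, divided by $\log\rho$, for $T=6$, $n_t=4$, and $n_r=6$}
\label{tab:num}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Multiplexing gain $r$ & $1/6$ & $1/3$ & $1/2$ & $2/3$ & $1$\\\hline\hline
Sphere packing, $d^{\mathrm{sp}}(r)$ & $19.5$ & $15$ & $11.5$ & $8$ & $4$\\\hline
Straight line & $15.5$ & $13$ & $10.5$ & $8$ & $4$\\\hline
True value, $d^*(r)$ & $46/3$ & $38/3$ & $10$ & $8$ & $4$\\\hline
\end{tabular}
\end{table}

The noncoherent DMT is often quoted as the coherent $n_t\times n_r$ tradeoff with the multiplexing gain scaled by $1-n_\star/T$ \cite{durisi16,QK25}. Theorem~\ref{thm:main} shows that this formula does not hold for all antenna configurations. For $n_t=2$, $n_r=1$, $T=4$, and $d=1$, it gives $3/8$, whereas $r^*(1)=1/4$.

\subsection{Engineering Wisdom: How Many Transmit Antennas to Activate}

The maximizer in the definition of $r^*(d)$ is the number of antennas to activate. It depends on $(L,\epsilon,\rho)$ only through $d$.

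With one receive antenna, $r_m(d)=(1-m/T)(1-d/m)$ for $d\leq m$. The best $m$ is then an integer next to $\sqrt{dT}$, clipped to the range from $1$ to $\min\{n_t,T/2\}$.

In general, the best $m$ is not monotone in the required reliability. For $T=8$ and $n_t=n_r=4$, three antennas are strictly better than four when $2/3<d<10/7$, and four are optimal on both sides of this interval.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $s\geq0$ and $m=0,\ldots,T$, let
\begin{equation}
e_s(m,k)\triangleq(m-k)(N-k)+sk(T-m),\qquad F_s(m)\triangleq\min_{k=0,\ldots,\min\{m,N\}}e_s(m,k).
\end{equation}
Note that $F_s(0)=F_s(T)=0$. Since $d_m$ is convex and nonincreasing,
\begin{equation}\label{eq:legendre}
d_m(r)=\sup_{s\geq0}\{F_s(m)-sTr\},\qquad r\geq0 .
\end{equation}

\subsection{Lower Bound on $R^*(L,T,\epsilon,\rho)$}

The following lemma is the construction of \cite{LV17}, shortened so that it applies to every $L$.

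\begin{Lemma}[Division-algebra codes]\label{lem:code}
For every integer $b\geq1$ there is a $c_b>0$ with the following property. For all $L\geq1$ and $B>0$, there are at least $(c_bB^{2b^2})^L$ tuples $(V_1,\ldots,V_L)$ of $b\times b$ matrices with $\|V_\ell\|\leq1$, any two of which satisfy $\prod_\ell|\det(V_\ell-V'_\ell)|\geq B^{-bL}$.
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

Fix $m\leq\min\{n_t,T/2\}$, and set $b=T-m\geq m$. We may assume $d<mN$, since otherwise $r_m(d)=0$. Let $J$ consist of the first $m$ columns of the $b\times b$ identity matrix. On $m$ antennas, transmit
\[
X_\ell=\sqrt\rho\begin{bmatrix}\Id\\ V_\ell J\end{bmatrix}
\]
whose energy is at most $2m\rho\leq T\rho$.

The first $m$ rows $\hat H_\ell$ of $Y_\ell$ have independent $\mathcal{CN}(0,1+\rho)$ entries. The remaining rows equal $V_\ell J\hat H_\ell+Z_\ell$ with $\|Z_\ell\|_{\mathrm F}^2\leq2\|W_\ell\|_{\mathrm F}^2$. The decoder chooses the tuple for which $(V_\ell J\hat H_\ell)_\ell$ is closest to these rows.

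If it errs, then the difference $(\Delta_\ell)_\ell$ of two distinct tuples satisfies $\sum_\ell\|\Delta_\ell J\hat H_\ell\|_{\mathrm F}^2\leq8\sum_\ell\|W_\ell\|_{\mathrm F}^2$. As in \cite{elia06,TV06}, the determinant bound turns this into an outage event. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
B^{-2bL}\prod_\ell\det(\Id+\hat H_\ell\hat H_\ell^\h)
\leq\prod_\ell\det\bigl(\Delta_\ell(\Id+J\hat H_\ell\hat H_\ell^\h J^\h)\Delta_\ell^\h\bigr)
\leq\Bigl(4+\frac{8}{bL}\sum_\ell\|W_\ell\|_{\mathrm F}^2\Bigr)^{bL}.
\end{equation}
The Chernoff bound gives $\Pr[\sum_\ell\|W_\ell\|_{\mathrm F}^2>C_1L\log\rho]\leq2^{TNL}\rho^{-C_1L/2}$. Since $\epsilon\geq\rho^{-LmN}$, this is at most $\epsilon/2$ for a suitable $C_1$. Outside this event, \eqref{eq:amgm} implies
\begin{equation}\label{eq:outage}
b\sum_\ell\log\det(\Id+\hat H_\ell\hat H_\ell^\h)\leq L\bigl(2b^2\log B+C_2\log\log\rho\bigr).
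\end{equation}

The slopes of the segments in \eqref{eq:points} provide an $s\in[1/b,(m+N)/b]$ with $F_s(m)-sTr_m(d)=d$. Put $a_k=m+N-2k+1$. Using \eqref{eq:jac} and splitting each integral at $1/\rho$, we obtain
\begin{equation}
\E\bigl[\det(\Id+\hat H_\ell\hat H_\ell^\h)^{-sb}\bigr]
\leq C\prod_{k=1}^{\min\{m,N\}}\int_0^\infty\frac{x^{a_k-1}e^{-x}}{(1+\rho x)^{sb}}\dd x
\leq C(\log\rho)^m\rho^{-F_s(m)}
\end{equation}
because $\sum_k\min\{a_k,sb\}=F_s(m)$.

Choose $B$ so that $2b^2\log B=Tr_m(d)\log\rho-(C_2+C_3)\log\log\rho$. By Markov's inequality, the probability of \eqref{eq:outage} is at most $\epsilon\,(C(\log\rho)^{m-sC_3})^L$, which is at most $\epsilon/2$ for a suitable $C_3$. By Lemma~\ref{lem:code}, the rate is at least $r_m(d)\log\rho-C\log\log\rho$. Maximizing over $m$ proves the lower bound in \eqref{eq:main1}.

\subsection{Upper Bounds on $R^*(L,T,\epsilon,\rho)$}

We replace the channel output, one coherence interval at a time, by an auxiliary observation that distinguishes only few codewords. A large code must be ambiguous under the auxiliary observations, and we show that a known fraction of this ambiguity survives in the true channel.

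Comparing channels through their pairwise overlaps goes back to Lov\'asz \cite{lovasz79} and was developed by Dalai \cite{dalai13}. Pairwise overlaps control only the union bound, and the overlap among error events must be handled separately, as in \cite{litsyn99,ABL00}. Here this is done by condition \eqref{eq:domB} below.

\subsubsection{Reduction to a single type}

Consider an $(L,T,M,\epsilon,\rho)$ code. Given codeword $i$, the columns of $Y_\ell$ are independent Gaussian vectors with covariance $\Sigma_{i,\ell}=\Id+X_{i,\ell}X_{i,\ell}^\h$. Round the eigenvalues of these matrices down to powers of two, and call the resulting array $(\lambda_{\ell,k})$ the type of the codeword.

By \eqref{eq:power} and concavity, $\sum_{\ell,k}\log_2\lambda_{\ell,k}\leq LT\log_2(1+\rho)$. Hence there are at most $(e+e\log_2(1+\rho))^{LT}$ types. We keep a subcode of a single type whose size $M_0$ satisfies
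\begin{equation}\label{eq:M0}
\log M_0\geq\log M-CL\log\log\rho .
\end{equation}
With $n_\ell\triangleq\log\lambda_{\ell,1}$ and $\bar n\triangleq\log(1+T\rho)$, we also have
\begin{equation}\label{eq:nl}
\sum_\ell n_\ell\leq L\bar n,\qquad n_\ell\leq\log(1+LT\rho).
\end{equation}

The next definitions concern one interval. A \emph{profile} consists of numbers $e^n\geq\lambda_1\geq\cdots\geq\lambda_T\geq1$. We describe it by
\begin{equation}
m(h)\triangleq\#\{k:\log\lambda_k>h\},\qquad D\triangleq\prod_k\lambda_k=\exp\int_0^nm(h)\dd h .
\end{equation}
Thus $m(h)$ counts the directions whose power exceeds $e^h$. A \emph{$\kappa$-family} with this profile is a finite family of positive definite matrices $\Sigma_i$ whose $k$-th eigenvalues lie in $[\lambda_k,\kappa\lambda_k]$. In interval $\ell$, the subcode forms a $2$-family with $n=n_\ell$ and $m(h)\leq n_t$.

\subsubsection{Auxiliary observations}

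A \emph{model} is a $\sigma$-finite measure space $(\Omega,\nu)$ with measurable functions $v_i:\Omega\to[0,1]$. The \emph{channel model} of a family is given on $\mathbb C^{T\times N}$ by
\begin{equation}
u_i(Y)\triangleq e^{-\tr(Y^\h\Sigma_i^{-1}Y)},\qquad \mathrm d\mu\triangleq\frac{\mathrm dY}{\pi^{TN}D^N}.
\end{equation}
The output density $p_i$ satisfies
\begin{equation}\label{eq:pu}
\kappa^{-TN}u_i\dd\mu\leq p_i\dd Y\leq u_i\dd\mu .
\end{equation}

Let $\psi(x)\triangleq\min\{x^2,x\}$. A model is \emph{dominated} by the channel model with factor $\Gamma$ if
\begin{align}
\int v_iv_{i'}\dd\nu&\leq\Gamma\int u_iu_{i'}\dd\mu&&\text{for all }i\neq i'\label{eq:domA}\\
\int\psi\Bigl(\sum_ia_iv_i\Bigr)\dd\nu&\leq\Gamma\int\psi\Bigl(\sum_ia_iu_i\Bigr)\dd\mu&&\text{for all }a_i\geq0 .\label{eq:domB}
\end{align}
Domination between any two models is defined in the same way, and it is transitive with the factors multiplied.

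A pair $(\alpha,\beta)$ is \emph{admissible} for a profile if every $\kappa$-family with this profile has a model that is dominated with factor $Ce^\beta$ and satisfies
\begin{equation}\label{eq:adm}
\nu(\Omega)\leq Ce^\alpha,\qquad\int v_i\dd\nu\geq1\quad\text{for all }i .
\end{equation}
Whenever we assert admissibility, $C$ depends only on $T$, $N$, and $\kappa$. Intuitively, the observation reveals $\alpha$ nats and costs a factor $e^{-\beta}$ in probability.

The first source of admissible pairs is a sphere-packing argument.

\begin{Lemma}[Sphere packing]\label{lem:sp}
Let $k(\cdot)$ be an integer-valued step function on $[0,n)$ with $0\leq k(h)\leq\min\{m(h),N\}$, and let
\[
\alpha=\int_0^nk(h)\bigl(T-m(h)\bigr)\dd h,\qquad\beta=\int_0^n\bigl(m(h)-k(h)\bigr)\bigl(N-k(h)\bigr)\dd h .
\]
For every $\kappa$-family, \eqref{eq:adm} holds with $v_i=u_i$ and some measure $\nu\leq Ce^\beta\mu$. In particular, $(\alpha,\beta)$ is admissible. Moreover,
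\begin{equation}\label{eq:strong}
\int\max_ip_i\dd Y\leq Ce^{nTr^*(0)}\qquad\text{if }m(\cdot)\leq n_t .
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sp}.
\end{IEEEproof}

\subsubsection{Replacing one interval at a time}

For $K\geq1$ and a vector $x$ with entries in $[0,1]$, define
\begin{equation}
S(x)\triangleq\sum_ix_i,\qquad P(x)\triangleq\sum_{i\neq i'}x_ix_{i'},\qquad\Psi(x)\triangleq\min\{P(x),KS(x)\}.
\end{equation}
Since $S^2-S\leq P\leq S^2$, we have
\begin{equation}\label{eq:Psi1}
\Psi\leq K^2\psi(S/K)\leq\Psi+S\qquad\text{and}\qquad\Psi\geq S-2 .
\end{equation}
Let $S'(x)\triangleq S(x)-\max_ix_i$. If $S'\leq1$, then $P\leq S'(2+S')\leq3S'$. Otherwise $S\leq2S'$. In both cases,
\begin{equation}\label{eq:Psi2}
\Psi\leq3KS' .
\end{equation}

\begin{Lemma}[Replacement]\label{lem:replace}
Let a model be dominated with factor $\Gamma$ by the channel model of a $2$-family, and let $K\geq\max\{9,D^N\}$. Then, for all $a_i\in[0,1]$,
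\[
\int\Psi\bigl((a_iv_i)_i\bigr)\dd\nu\leq C\Gamma\int\Psi\bigl((a_iu_i)_i\bigr)\dd\mu .
\]
\end{Lemma}
\begin{IEEEproof}
Let $\bar a=\sum_ia_i$. If $\bar a\leq K$, then $\Psi=P$ on both sides, and \eqref{eq:domA} applies.

Suppose that $\bar a>K$. By \eqref{eq:Psi1}, \eqref{eq:domB}, and \eqref{eq:pu}, the left-hand side is at most $\Gamma(\int\Psi\dd\mu+2^{TN}\bar a)$. On the ball $\|Y\|_{\mathrm F}\leq1$, we have $S\geq\bar a/e$ and $P\geq S(K/e-1)\geq KS/4$. This ball has $\mu$-measure $cD^{-N}$. Hence $\int\Psi\dd\mu\geq cK\bar aD^{-N}\geq c\bar a$, which absorbs the second term.
\end{IEEEproof}

Suppose that $(\alpha_\ell,\beta_\ell)$ is admissible in interval $\ell$. Form the product models
\[
\mathbf u_i=\prod_\ell u_{i,\ell},\qquad\boldsymbol\mu=\bigotimes_\ell\mu_\ell,\qquad\mathbf v_i=\prod_\ell v_{i,\ell},\qquad\boldsymbol\nu=\bigotimes_\ell\nu_\ell
\]
and take $K=(1+LT\rho)^{TN}$.

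The probabilities of correct decoding sum to at most the integral of the largest output density. So the output densities $\mathbf p_i$ of the subcode satisfy $\int(\sum_i\mathbf p_i-\max_i\mathbf p_i)\leq\epsilon M_0$. Since $S'$ is homogeneous and nondecreasing in each entry, \eqref{eq:pu} gives $\int S'(\mathbf u)\dd\boldsymbol\mu\leq2^{TNL}\epsilon M_0$.

Now apply Lemma~\ref{lem:replace} to each interval in turn, with $a_i$ equal to the product of the factors of all other intervals. Together with \eqref{eq:adm}, \eqref{eq:Psi1}, and \eqref{eq:Psi2}, this yields
\begin{equation}
M_0-2C^Le^{\sum_\ell\alpha_\ell}
\leq\int\Psi(\mathbf v)\dd\boldsymbol\nu
\leq C^Le^{\sum_\ell\beta_\ell}\int\Psi(\mathbf u)\dd\boldsymbol\mu
\leq C^Le^{\sum_\ell\beta_\ell}K\epsilon M_0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:dich}
\log M_0\leq\sum_\ell\alpha_\ell+CL\qquad\text{or}\qquad\log\frac1\epsilon\leq\sum_\ell\beta_\ell+CL+\log K .
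\end{equation}
If all pairs come from Lemma~\ref{lem:sp}, then $\nu_\ell\leq Ce^{\beta_\ell}\mu_\ell$. Lemma~\ref{lem:replace} is then not needed, and \eqref{eq:dich} holds with $K=1$.

\subsubsection{Beyond sphere packing}

To prove \eqref{eq:main2}, we need further admissible pairs. The next lemma removes the lowest power levels of a profile.

\begin{Lemma}[Removing power levels]\label{lem:strip}
Let $0\leq t\leq n$. Suppose that $(\alpha,\beta)$ is admissible for the shifted profile, which has $n-t$ in place of $n$ and $\max\{\lambda_ke^{-t},1\}$ in place of $\lambda_k$. Then both
\begin{equation}\label{eq:strip}
\Bigl(\alpha,\ \beta+N\int_0^t\bigl(T-m(h)\bigr)\dd h\Bigr)\qquad\text{and}\qquad\Bigl(\alpha+\int_0^tm(h)\bigl(T-m(h)\bigr)\dd h,\ \beta\Bigr)
\end{equation}
are admissible for the original profile.
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:strip}.
\end{IEEEproof}

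The following lemma is the central step. The channel shows the receiver $N$ random vectors in the transmitted subspace. The auxiliary observation shows $q$ vectors that are nearly orthogonal to it. Over finite fields, this duality underlies the Singleton bounds for rank-metric and subspace codes \cite{delsarte78,KK08}.

\begin{Lemma}[Dual observation]\label{lem:dual}
Let $q$, $\delta$, and $m_0$ be positive integers with
\begin{equation}\label{eq:cond}
q\leq\min\{N,T-m_0\},\qquad T\leq N+2\delta,\qquad\delta+1\leq m_0\leq\delta+N .
\end{equation}
If $m(h)\leq m_0$ for all $h\geq0$, then the pair
\begin{equation}\label{eq:dualpair}
\alpha=q\int_0^nm(h)\dd h,\qquad\beta=\max\Bigl\{(N-q)\int_0^n\bigl(T-q-m(h)\bigr)\dd h,\ q\delta n\Bigr\}
\end{equation}
is admissible.
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dual}.
\end{IEEEproof}

For even $T$, Lemmas~\ref{lem:sp}, \ref{lem:strip}, and~\ref{lem:dual} together cover all profiles.

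\begin{Lemma}\label{lem:select}
Let $T$ be even. Every profile has a finite set of admissible pairs, each with $0\leq\beta\leq Cn$, such that for every $s\geq0$ one of them satisfies
\begin{equation}\label{eq:select}
\beta+s\alpha\leq n\max_{1\leq m\leq T/2}F_s(m).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:select}.
\end{IEEEproof}

\subsubsection{Conclusion of the proof}

We first choose pairs for \eqref{eq:main1}. As the step functions in Lemma~\ref{lem:sp} vary, the sums $\sum_\ell(\alpha_\ell,\beta_\ell)$ fill a convex polygon. By \eqref{eq:nl}, the minimum of $\beta+s\alpha$ over this polygon is at most $L\bar n\max_{m\leq\min\{n_t,T-1\}}F_s(m)$. By linear-programming duality and \eqref{eq:legendre}, for every $r\geq0$ the polygon contains a point with
\begin{equation}\label{eq:choice1}
\sum_\ell\alpha_\ell\leq L\bar nTr,\qquad\sum_\ell\beta_\ell\leq L\bar n\,d^{\mathrm{sp}}(r).
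\end{equation}

For \eqref{eq:main2}, we may assume $n_t>T/2$, since otherwise it follows from \eqref{eq:main1}. Allow each interval to use a convex combination of its pairs from Lemma~\ref{lem:select}. The same duality gives \eqref{eq:choice1} with $d^*$ in place of $d^{\mathrm{sp}}$.

This linear program has one constraint besides nonnegativity and the $L$ normalizations. In a basic optimal solution, at most one interval therefore uses more than one pair. In that interval, keep the pair with the smaller $\alpha$. By \eqref{eq:nl}, we obtain admissible pairs with
\begin{equation}\label{eq:choice2}
\sum_\ell\alpha_\ell\leq L\bar nTr,\qquad\sum_\ell\beta_\ell\leq L\bar n\,d^*(r)+C\log(L\rho).
\end{equation}

Let $(r^\circ,d^\circ)=(r^{\mathrm{sp}},d^{\mathrm{sp}})$ and $\eta=C/\log\rho$ in the first case. Let $(r^\circ,d^\circ)=(r^*,d^*)$ and $\eta=C/\log\rho+C/L$ in the second. By \eqref{eq:M0}, \eqref{eq:dich}, \eqref{eq:choice1}, and \eqref{eq:choice2}, for every $r\in[0,r^\circ(0)]$,
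\begin{equation}\label{eq:final}
\frac{\log M}{LT}\leq r\log\rho+C\log\log\rho\qquad\text{or}\qquad d\leq d^\circ(r)+\eta .
\end{equation}
If $d>2\eta$, take $r=r^\circ(d-2\eta)$. Then $d^\circ(r)\leq d-2\eta$, so the first alternative holds.

If $d\leq2\eta$, use $(1-\epsilon)M_0\leq\int\max_i\mathbf p_i$. By \eqref{eq:strong} and $\epsilon\leq1/2$, the first alternative holds with $r=r^\circ(0)$.

In both cases $r\leq r^\circ(d)+2\eta$. This proves the upper bounds in \eqref{eq:main1} and \eqref{eq:main2}.

\section{Conclusion}\label{sec:concl}

We obtained a closed-form high-SNR approximation of the maximum coding rate of the noncoherent MIMO Rayleigh block-fading channel, with an error bound that is uniform in the blocklength and the error probability. It determines the high-SNR reliability function whenever $T$ is even or $T\geq2n_t$. In these cases, one pilot per active antenna followed by an algebraic code is optimal to first order in $\log\rho$.

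Three questions remain open. The first is the exact tradeoff for odd $T<2n_t$. The second is whether the term $(\log\rho)/L$ in \eqref{eq:main2} can be removed. It stems mainly from the threshold $K$ in Lemma~\ref{lem:replace}, and it leaves the DMT for small $L$ and $T<2n_t$ undetermined where $r^{\mathrm{sp}}>r^*$. The third is the true size of the remainder, since we have not optimized $A_0$ or the order $\log\log\rho$.

\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

By the Golod--Shafarevich theorem \cite{GS64}, some imaginary quadratic field $\mathbb F_0$ has an infinite unramified Galois pro-$2$ extension. Let $L'\in[L,2L)$ be a power of two. Then $\mathbb F_0$ has an unramified extension $\mathbb F$ of degree $L'$, and its discriminant satisfies $|d_{\mathbb F}|=|d_{\mathbb F_0}|^{L'}$. Choose primes $\mathfrak p$ above $2$ and $\mathfrak q$ above $3$. The product $\mathfrak n$ of their norms is at most $6^{L'}$.

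We use the following standard facts \cite{reiner75,LV17}. There is a central division algebra of degree $b$ over $\mathbb F$ that is unramified outside $\{\mathfrak p,\mathfrak q\}$. Through the $L'$ complex places of $\mathbb F$, a maximal order of this algebra embeds as a full lattice in $(\mathbb C^{b\times b})^{L'}$ with covolume
\[
2^{-L'b^2}\bigl(|d_{\mathbb F}|^{b^2}\mathfrak n^{b(b-1)}\bigr)^{1/2}.
\]
For a nonzero lattice point $(Z_\ell)$, the product $\prod_{\ell\leq L'}|\det Z_\ell|^2$ is the absolute norm of its reduced norm, and hence a positive integer.

Consider the set where $\|Z_\ell\|\leq B$ for $\ell\leq L$ and $\|Z_\ell\|\leq1/2$ for $\ell>L$. The covolume is at most exponential in $L$. By averaging over translations, some translate of the lattice has at least $(c_bB^{2b^2})^L$ points in this set. The difference of two such points has $|\det|\leq1$ at the places $\ell>L$, so the product over $\ell\leq L$ is at least $1$. Taking $V_\ell=Z_\ell/B$ for $\ell\leq L$ proves the lemma.

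\section{Proof of Lemma~\ref{lem:sp}}\label{app:sp}

Since $m(\cdot)$ is nonincreasing, replacing $k(\cdot)$ by its decreasing rearrangement preserves $k\leq\min\{m,N\}$ and does not decrease $\int mk$. It therefore increases neither $\alpha$ nor $\beta$, and we may assume that $k(\cdot)$ is nonincreasing.

For $j\leq\min\{T,N\}$, let $b_j$ be the length of $\{h:k(h)\geq j\}$. Let $\mathcal Y$ be the set of $Y$ whose $j$-th squared singular value is at most $\kappa T^2e^{b_j}$ for all $j$. By \eqref{eq:jac},
\begin{equation}\label{eq:vol}
\mu(\mathcal Y)\leq CD^{-N}\prod_je^{(T+N-2j+1)b_j}
=C\exp\int_0^n\bigl(k(T+N-k)-Nm\bigr)\dd h=Ce^{\alpha-\beta}.
\end{equation}

In an eigenbasis of $\Sigma_i$, an output with density $p_i$ can be written as $\Sigma_i^{1/2}GQ$. Here $Q$ has orthonormal rows, and $G$ is lower trapezoidal with independent entries. The variable $|G_{jj}|^2$ is gamma distributed with shape $N-j+1$, and $G_{j'j}\sim\mathcal{CN}(0,1)$ for $j'>j$. This is Gram--Schmidt orthogonalization of the rows of a Gaussian matrix.

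Suppose that $\lambda_{j'}|G_{j'j}|^2\leq e^{b_j}$ for all $j'\geq j$. Then the columns of $\Sigma_i^{1/2}G$ from the $j$-th onwards have total energy at most $\kappa T^2e^{b_j}$, so the output lies in $\mathcal Y$. This event has probability at least $ce^{-\beta}$, because
\[
\sum_j\Bigl((N-j+1)(\log\lambda_j-b_j)^++\sum_{j'>j}(\log\lambda_{j'}-b_j)^+\Bigr)
=\int_0^n\sum_{j=k(h)+1}^{\min\{m(h),N\}}\bigl(m(h)+N-2j+1\bigr)\dd h=\beta .
\]
By \eqref{eq:pu}, the restriction of $c^{-1}e^\beta\mu$ to $\mathcal Y$ has the required properties.

To prove \eqref{eq:strong}, let $x_j$ be the squared singular values of $Y$. The trace inequality gives $\tr(Y^\h\Sigma_i^{-1}Y)\geq\sum_jx_j/(\kappa\lambda_j)$. By \eqref{eq:jac},
\[
\int\max_ip_i\dd Y\leq CD^{-N}\prod_{j\leq\min\{T,N\}}\lambda_j^{T+N-2j+1}=C\exp\int_0^n\min\{m,N\}(T-m)\dd h .
\]
For $m>T/2$, the integrand does not decrease when $m$ is replaced by $T-m$. It is therefore at most $Tr^*(0)$.

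\section{Proof of Lemma~\ref{lem:strip}}\label{app:strip}

For $\omega>0$, let $\varphi(x,\omega)\triangleq\min\{x^2,\omega x\}$, so that $\psi=\varphi(\cdot,1)$. Distinguishing which of $x_1,x_2\geq0$ is larger gives
\begin{equation}\label{eq:split}
\varphi(x_1+x_2,\omega)\leq2\omega x_1+4x_2^2 .
\end{equation}
Split a nonnegative random variable $Z$ according to whether $Z>\omega$. Then \eqref{eq:split} yields
\begin{equation}\label{eq:jensen}
\varphi(\E[Z],\omega)\leq4\,\E[\varphi(Z,\omega)].
\end{equation}

\subsection{First Pair: Adding Noise}

Let $\Sigma_i'=\Sigma_i+e^t\Id$ and $D'=\prod_k\max\{\lambda_k,e^t\}$, and define $u_i'$ and $\mu'$ accordingly. The matrices $e^{-t}\Sigma_i'$ form a $(\kappa+1)$-family with the shifted profile. After rescaling $Y$, its channel model is $(u',\mu')$. It thus suffices to show that $(u',\mu')$ is dominated by $(u,\mu)$ with factor $C\Gamma$, where
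\[
\Gamma=(D'/D)^N=\exp\Bigl(N\int_0^t(T-m)\dd h\Bigr)\geq1 .
\]
Condition \eqref{eq:domA} follows from the identity
\[
\int u_iu_{i'}\dd\mu=\left(\frac{\det\Sigma_i\det\Sigma_{i'}}{D\det(\Sigma_i+\Sigma_{i'})}\right)^{N}
\]
and from $\det(\Sigma_i'+\Sigma_{i'}')\geq\det(\Sigma_i+\Sigma_{i'})$.

For \eqref{eq:domB}, let $g$ be the density of a matrix with independent $\mathcal{CN}(0,e^t)$ entries. Then $u_i'\leq C\Gamma\,u_i*g$ and $\mu'=\mu/\Gamma$. With $f=\sum_ia_iu_i$, inequality \eqref{eq:jensen} gives
\[
\int\psi\Bigl(\sum_ia_iu_i'\Bigr)\dd\mu'\leq C\Gamma\int\psi(f*g)\dd\mu\leq C\Gamma\int\psi(f)\dd\mu .
\]

\subsection{Second Pair: Revealing a Coarse Description}

Let $\Lambda$ be the diagonal matrix with entries $\Lambda_k=\min\{\lambda_k,e^t\}$. Let $\mathcal N$ be the set of unitary $U$ with $\|\Lambda^{-1/2}U\Lambda^{1/2}\|\leq3\sqrt T$. We claim that its Haar measure $\pi_0$ satisfies
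\begin{equation}\label{eq:haar}
\pi_0\geq c\prod_{k>k'}\frac{\Lambda_k}{\Lambda_{k'}}=c\exp\Bigl(-\int_0^tm(T-m)\dd h\Bigr).
\end{equation}
Indeed, write a standard Gaussian $T\times T$ matrix as $G=UR$, with $U$ Haar distributed and $R$ upper triangular. The event
\[
|(G-\Id)_{kk'}|\leq\frac{1}{2T}\min\bigl\{1,\sqrt{\Lambda_k/\Lambda_{k'}}\bigr\}\qquad\text{for all }k,k'
\]
has at least the probability in \eqref{eq:haar}. On this event, $\|\Lambda^{-1/2}G\Lambda^{1/2}\|\leq3/2$ and $\|R^{-1}\|\leq2$. Since $R^{-1}$ is upper triangular, conjugation by $\Lambda^{-1/2}$ does not enlarge its entries. Hence $\|\Lambda^{-1/2}R^{-1}\Lambda^{1/2}\|\leq2\sqrt T$, and $U\in\mathcal N$.

Let $U_i$ be a unitary matrix of ordered eigenvectors of $\Sigma_i$. For Haar-distributed $U$, let $\mathcal J(U)=\{i:U_i^\h U\in\mathcal N\}$ and $\theta_{\mathcal J}=\Pr[\mathcal J(U)=\mathcal J]/\pi_0$. Then
\begin{equation}\label{eq:theta}
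\sum_{\mathcal J\ni i}\theta_{\mathcal J}=1\quad\text{for all }i,\qquad\sum_{\mathcal J}\theta_{\mathcal J}=\frac1{\pi_0}.
\end{equation}

For each nonempty $\mathcal J$ with $\theta_{\mathcal J}>0$, fix a $U$ with $\mathcal J(U)=\mathcal J$, and put $\Sigma_0=U\Lambda U^\h$. For $i\in\mathcal J$, we have $\Sigma_0\preceq9T\,U_i\Lambda U_i^\h$. The matrices $\Sigma_0$ and $U_i\Lambda U_i^\h$ have the same determinant, so also $\Sigma_0\succeq c\,U_i\Lambda U_i^\h$.

By the min-max principle, there are constants $C_1$ and $\kappa'$ such that the matrices $C_1\Sigma_0^{-1/2}\Sigma_i\Sigma_0^{-1/2}$, $i\in\mathcal J$, form a $\kappa'$-family with the shifted profile. After a linear change of variables, its channel model is $((u_i)_{i\in\mathcal J},C_1^{TN}\mu)$. Let $(\Omega_{\mathcal J},\nu_{\mathcal J})$ be the model that the hypothesis provides for this family.

Take the disjoint union of the spaces $\Omega_{\mathcal J}$ with measures $\theta_{\mathcal J}\nu_{\mathcal J}$, and set $v_i=0$ on $\Omega_{\mathcal J}$ when $i\notin\mathcal J$. By \eqref{eq:haar} and \eqref{eq:theta}, conditions \eqref{eq:adm} and \eqref{eq:domA} hold for the second pair in \eqref{eq:strip}. For \eqref{eq:domB}, let $f_{\mathcal J}=\sum_{i\in\mathcal J}a_iu_i\leq f$. Then
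\[
\sum_{\mathcal J}\theta_{\mathcal J}\psi(f_{\mathcal J})\leq\sum_{\mathcal J}\theta_{\mathcal J}f_{\mathcal J}\min\{f,1\}=\psi(f).
\]

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

Write $\Theta_i=\Sigma_i^{-1}$. Then $\kappa^{-1}e^{-n}\Id\preceq\Theta_i\preceq\Id$, and at least $T-m_0$ eigenvalues of $\Theta_i$ are at least $1/\kappa$. Define
\begin{equation}
\Gamma_1\triangleq e^{q\delta n},\qquad\Gamma_2\triangleq\bigl(e^{(T-q)n}/D\bigr)^{N-q},\qquad
\omega(Y)\triangleq\left(\frac{De^{-\delta n}}{\det(\Id+YY^\h)}\right)^{q}
\end{equation}
so that $e^\beta=\max\{\Gamma_1,\Gamma_2\}$. A Fourier argument will give \eqref{eq:domB} with $\varphi(f,\omega)$ in place of $\psi(f)$ on the right-hand side. The following lemma removes the weight.

\begin{Lemma}\label{lem:up}
Under the assumptions of Lemma~\ref{lem:dual}, every $f=\sum_ia_iu_i$ with $a_i\geq0$ satisfies
\[
\int\varphi(f,\omega)\dd Y\leq C\int\psi(f)\dd Y .
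\]
\end{Lemma}

\subsection{The Dual Model}

Let $\Omega$ be the set of $\Xi\in\mathbb C^{T\times q}$ whose singular values lie in $[1,2]$, and put
\[
v_i(\Xi)=e^{-\tr(\Xi^\h\Sigma_i\Xi)},\qquad\mathrm d\nu=C_1D^q\dd\Xi .
\]
The integral $\int_\Omega v_i\dd\Xi$ equals $\pi^{Tq}(\det\Sigma_i)^{-q}$ times the probability that $q$ independent $\mathcal{CN}(0,\Theta_i)$ columns form a matrix in $\Omega$.

This probability is at least $c$. Indeed, in an eigenbasis all rows have variance at most $1$, and since $q\leq T-m_0$, there are $q$ rows with variance at least $1/\kappa$. With probability at least $c$, these rows are close to $\frac32\Id$ and all others are close to zero. So \eqref{eq:adm} holds for a suitable $C_1$.

For $Z\in\mathbb C^{T\times N}$, let $\hat g(Z)=\int g(Y)e^{2\mathrm i\operatorname{Re}\tr(Z^\h Y)}\dd Y$. Then $\hat p_i(Z)=e^{-\tr(Z^\h\Sigma_iZ)}$.

Let $G=[G_1\ G_2]\in\mathbb C^{q\times N}$, with $G_1$ square, have a fixed smooth density supported where $\|G-[\frac14\Id\ \ 0]\|\leq1/8$. Let $W$ be independent of $G$ and uniform on the Frobenius ball of radius $\sigma=(\kappa e^n)^{-1/2}$ in $\mathbb C^{T\times N}$. We need three facts.

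First, since $\|G\|\leq1/2$ and $\tr(W^\h\Sigma_iW)\leq1$,
\begin{equation}\label{eq:f1}
v_i(\Xi)\leq e^2\,\hat p_i(\Xi G+W).
\end{equation}

Second, let $\Xi$ be uniform on $\Omega$, and fix $Z=[Z_1\ Z_2]$. Given $G_1$, the condition $\|\Xi G_1-Z_1\|_{\mathrm F}\leq\sigma$ confines $\Xi$ to a ball of radius $C\sigma$. Given $\Xi$, the condition $\|\Xi G_2-Z_2\|_{\mathrm F}\leq\sigma$ confines $G_2$ to such a ball. All densities are bounded, so
\[
\Pr\bigl[\|\Xi G-Z\|_{\mathrm F}\leq\sigma\bigr]\leq C\sigma^{2Tq+2q(N-q)} .
\]
The density of $\Xi G+W$ is therefore at most $C\sigma^{-2(T-q)(N-q)}$. For every nonnegative function $\Phi$, this gives
\begin{equation}\label{eq:f2}
\int_\Omega\E[\Phi(\Xi G+W)]\dd\nu\leq C\Gamma_2D^N\int\Phi(Z)\dd Z .
\end{equation}

Third, the characteristic function of $G$ decays faster than any power. Hence, for $\Xi\in\Omega$,
\[
\Bigl|\E\bigl[e^{2\mathrm i\operatorname{Re}\tr((\Xi G+W)^\h Y)}\bigr]\Bigr|\leq C\bigl(1+\tr(\Xi^\h(\Id+YY^\h)\Xi)\bigr)^{-Tq-1}.
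\]
The integral of the right-hand side over all $\Xi$ is $C\det(\Id+YY^\h)^{-q}$. So every integrable $g\geq0$ satisfies
\begin{equation}\label{eq:f3}
\int_\Omega\bigl|\E[\hat g(\Xi G+W)]\bigr|\dd\nu\leq C\Gamma_1\int g\,\omega\dd Y .
\end{equation}

By \eqref{eq:f1}, \eqref{eq:f2} with $\Phi=\hat p_i\hat p_{i'}$, Plancherel's theorem, and \eqref{eq:pu},
\[
\int v_iv_{i'}\dd\nu\leq C\Gamma_2D^N\int p_ip_{i'}\dd Y\leq C\Gamma_2\int u_iu_{i'}\dd\mu
\]
which is \eqref{eq:domA}.

For \eqref{eq:domB}, we use the usual splitting from real interpolation. Write $\sum_ia_ip_i=g_1+g_2$, where $g_1$ is the restriction to $\{f>\omega\}$ and $g_2$ is the restriction to $\{f\leq\omega\}$. By \eqref{eq:f1},
\[
\sum_ia_iv_i(\Xi)\leq e^2\bigl|\E[\hat g_1(\Xi G+W)]\bigr|+e^2\bigl|\E[\hat g_2(\Xi G+W)]\bigr| .
\]
Apply \eqref{eq:split}. Bound the first part by \eqref{eq:f3}, and the second by Jensen's inequality, \eqref{eq:f2} with $\Phi=|\hat g_2|^2$, and Plancherel's theorem. This gives
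\[
\int\psi\Bigl(\sum_ia_iv_i\Bigr)\dd\nu
\leq C\Gamma_1\int_{f>\omega}f\omega\dd\mu+C\Gamma_2\int_{f\leq\omega}f^2\dd\mu
\leq Ce^\beta\int\varphi(f,\omega)\dd\mu .
\]
Lemma~\ref{lem:up} now yields \eqref{eq:domB}.

\subsection{Proof of Lemma~\ref{lem:up}}

Where $\omega$ is large, the output is weak in at least $\delta+1$ signal directions. We stretch such an output in one direction by a large constant factor $\sqrt\tau$. We then show that these outputs carry at most half of the integral. Constants in this proof do not depend on $\tau$, which is fixed at the end.

\subsubsection{Passing to indicator functions}
Let
\[
\chi(Y)=\sum_ia_i\,\mathbf 1\{\tr(Y^\h\Theta_iY)\leq1\},\qquad\mathcal X=\int\varphi(\chi,\omega)\dd Y .
\]
The integral $\mathcal X$ is finite, because $\chi$ is bounded and compactly supported. For $x\geq1$ we have $\omega(Y)\leq\omega(Y/\sqrt x)$, so
\begin{equation}\label{eq:dilate}
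\int\varphi\bigl(\chi(Y/\sqrt x),\omega(Y)\bigr)\dd Y\leq x^{TN}\mathcal X .
\end{equation}
Since $f(Y)\leq\sum_{k\geq1}e^{1-k}\chi(Y/\sqrt k)$, \eqref{eq:jensen} and \eqref{eq:dilate} give $\int\varphi(f,\omega)\dd Y\leq C\mathcal X$. Also $\chi\leq ef$. It therefore suffices to bound $\mathcal X$ by a constant times $\int\psi(\chi)\dd Y$.

Let $\mathcal B=\{Y:\omega(Y)>(\kappa\tau)^{Tq}\}$. Outside $\mathcal B$, we have $\varphi(\chi,\omega)\leq(\kappa\tau)^{Tq}\psi(\chi)$. We shall prove
\begin{equation}\label{eq:absorb}
\int_{\mathcal B}\varphi(\chi,\omega)\dd Y\leq C\,\frac{(\log\tau)^{2N-2}}{\tau}\,\mathcal X .
\end{equation}
Choosing $\tau$ so that the factor in front of $\mathcal X$ is at most $1/2$ then proves the lemma.

\subsubsection{Directions in which the output can be stretched}
Let $k_0=m_0-\delta$, which lies in $\{1,\ldots,N\}$ by \eqref{eq:cond}. Let $c_1=1/(48\sqrt\kappa)$ and $\tau\geq4/c_1^2$.

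Given $Y$, put $A=\Id+YY^\h$ and $B=\Id+Y^\h Y$. Choose an ordered eigenbasis of $B$ measurably, and let $P_k$ project onto its first $k$ vectors. For $z=(w,\zeta)\in\mathbb C^N\times\mathbb C^T$, define
\[
v=Yw+\zeta,\qquad\gamma_1(z)=(v^\h A^{-1}v)^{1/2},\qquad\gamma_2(z)=|P_{k_0}w| .
\]
We can write $[Y\ \Id]=A^{1/2}Q$, where $Q$ has orthonormal rows. Then $\gamma_1(z)=|Qz|$, so both $\gamma_1$ and $\gamma_2$ are seminorms bounded by $|z|$. Let
\[
\mathcal A(Y)=\{z:\ |z|\leq1,\ \gamma_1(z)\geq c_1,\ \gamma_2(z)\geq c_1\}.
\]
This set does not depend on $i$. We claim that, if $Y\in\mathcal B$ and $\tr(Y^\h\Theta_iY)\leq1$, then
\begin{equation}\label{eq:claim}
\operatorname{vol}\{z\in\mathcal A(Y):v^\h\Theta_iv\leq6/\tau\}\geq c\,\tau^{-(T-\delta-1)} .
\end{equation}

The eigenvalues of $A^{1/2}\Theta_iA^{1/2}$ are at least $\kappa^{-1}e^{-n}$. Their product is at most $\det A/D<e^{-\delta n}(\kappa\tau)^{-T}$. So at least $\delta+1$ of them are at most $1/\tau$. Let $\mathcal U$ be the preimage under $Q$ of the span of $\delta+1$ corresponding eigenvectors. It has dimension $N+\delta+1$, and $v^\h\Theta_iv\leq|z|^2/\tau$ on $\mathcal U$. It contains a unit vector $z_1$ with $\gamma_1(z_1)=1$.

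Next consider the pairs $(w,\zeta)$ with $w$ in the range of $P_{k_0}$ and $\zeta$ in the span of the first $T-m_0$ eigenvectors of $\Theta_i$. They form a space of dimension $T-\delta$. The two dimensions sum to $N+T+1$, so this space contains a unit vector $z_2=(w,\zeta)$ of $\mathcal U$. It satisfies
\[
|\zeta|/\sqrt\kappa\leq|\Theta_i^{1/2}\zeta|\leq|\Theta_i^{1/2}Yw|+\tau^{-1/2}\leq|w|+\tau^{-1/2}.
\]
Since $|w|+|\zeta|\geq1$, it follows that $\gamma_2(z_2)=|w|\geq1/(4\sqrt\kappa)=12c_1$.

For a suitable sign, the vector $z_0=(2z_1\pm z_2)/6\in\mathcal U$ has $|z_0|\leq1/2$ and $\gamma_1(z_0),\gamma_2(z_0)\geq2c_1$. Consider the points $z_0+z'+z''$ with
\[
z'\in\mathcal U,\quad|z'|\leq c_1/2,\qquad z''\in\mathcal U^\perp,\quad|z''|\leq\tau^{-1/2}.
\]
They lie in $\mathcal A(Y)$. Because $\|\Theta_i^{1/2}[Y\ \Id]\|^2\leq2$, they satisfy $v^\h\Theta_iv\leq(1+\sqrt2)^2/\tau\leq6/\tau$. Since $\mathcal U^\perp$ has complex dimension $T-\delta-1$, \eqref{eq:claim} follows.

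\subsubsection{The stretching map}
For $z\in\mathcal A(Y)$, let
\[
\hat w=\frac{w}{|w|},\qquad\tilde Y=Y+\frac{\zeta w^\h}{|w|^2},\qquad G=\Id+(\sqrt\tau-1)\hat w\hat w^\h,\qquad Y'=\tilde YG .
\]
For fixed $z$, the map $Y\mapsto Y'$ is affine with Jacobian $\tau^T$. Since $\|\tilde Y-Y\|_{\mathrm F}\leq1/c_1$, the matrices $\tilde A=\Id+\tilde Y\tilde Y^\h$ and $\tilde B=\Id+\tilde Y^\h\tilde Y$ satisfy $cA\preceq\tilde A\preceq CA$ and $cB\preceq\tilde B\preceq CB$. Furthermore,
\begin{equation}\label{eq:rank1}
Y'Y'^\h=\tilde Y\tilde Y^\h+(\tau-1)\frac{vv^\h}{|w|^2}.
\end{equation}

For the $i$ and $z$ in \eqref{eq:claim}, equation \eqref{eq:rank1} gives $\tr(Y'^\h\Theta_iY')\leq C_2\triangleq(1+1/c_1)^2+6/c_1^2$. Put $\bar\chi(\cdot)=\chi(\cdot/\sqrt{C_2})$. Multiplying \eqref{eq:claim} by $a_i$ and summing over $i$, we obtain
\begin{equation}\label{eq:pointwise}
\chi(Y)\leq C\tau^{T-\delta-1}\int_{\mathcal A(Y)}\bar\chi(Y')\dd z,\qquad Y\in\mathcal B .
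\end{equation}

Let $B'=\Id+Y'^\h Y'$. Since $\Id\preceq G^2$, we have $B'\preceq G\tilde BG$. By \eqref{eq:rank1} and $\gamma_1(z)\geq c_1$,
\[
\det B'=\det\tilde A\cdot\Bigl(1+(\tau-1)\frac{v^\h\tilde A^{-1}v}{|w|^2}\Bigr)\geq c\tau\det\tilde A=c\det(G\tilde BG).
\]
So the eigenvalues of $(G\tilde BG)^{-1}B'$ are at most $1$ and have product at least $c$. Therefore, for all $z\in\mathcal A(Y)$,
\begin{equation}\label{eq:BB}
c\,GBG\preceq B'\preceq C\,GBG\qquad\text{and}\qquad\omega(Y)\leq C\tau^q\omega(Y').
\end{equation}

\subsubsection{Counting preimages}
Define
\[
\Pi(Y,z)=\prod_{k=1}^{N-1}\bigl(1+(\tau-1)|P_k\hat w|^2\bigr).
\]
Since $\gamma_2\geq c_1$ on $\mathcal A(Y)$, we have there
\begin{equation}\label{eq:Pi0}
\Pi\geq c\,\tau^{N-k_0}.
\end{equation}
If $z$ is uniform on the unit ball, then in any orthonormal basis the squared moduli of the coordinates of $\hat w$ are uniform on the simplex. Moreover, $|P_k\hat w|$ is at least the modulus of the $k$-th coordinate in the eigenbasis of $B$. Since $\int_0^1(1+(\tau-1)x)^{-1}\dd x=\log\tau/(\tau-1)$,
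\begin{equation}\label{eq:Pi1}
\int_{|z|\leq1}\Pi^{-1}\dd z\leq C\Bigl(\frac{\log\tau}{\tau}\Bigr)^{N-1}.
\end{equation}

We also need a bound on $\Pi$ in terms of $Y'$. Let $M_k(\cdot)$ denote the product of the $k$ largest eigenvalues, and let $P_k'$ be the projections associated with $B'$. From $GBG\succeq GP_kBP_kG$, and likewise for $G^{-1}B'G^{-1}$, we obtain
\begin{align*}
M_k(GBG)&\geq M_k(B)\bigl(1+(\tau-1)|P_k\hat w|^2\bigr)\\
M_k(G^{-1}B'G^{-1})&\geq M_k(B')\,\frac{1+(\tau-1)|(\Id-P_k')\hat w|^2}{\tau}.
\end{align*}
By \eqref{eq:BB}, the left-hand sides are at most $CM_k(B')$ and $CM_k(B)$, respectively. Multiplying the two inequalities shows that, for $z\in\mathcal A(Y)$,
\begin{equation}\label{eq:Pi2}
\Pi(Y,z)\leq C\,\Pi'(Y',z),\qquad\Pi'(Y',z)\triangleq\prod_{k=1}^{N-1}\frac{\tau}{1+(\tau-1)|(\Id-P_k')\hat w|^2}.
\end{equation}
The argument for \eqref{eq:Pi1}, now with the $(k+1)$-st coordinate in the eigenbasis of $B'$, gives for every fixed $Y'$
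\begin{equation}\label{eq:Pi3}
\int_{|z|\leq1}\Pi'(Y',z)\dd z\leq C(\log\tau)^{N-1}.
\end{equation}

\subsubsection{Proof of \eqref{eq:absorb}}
Write $\bar\chi=\chi_1+\chi_2$, where $\chi_1$ is the restriction to $\{\bar\chi>\omega\}$. Then $\varphi(\bar\chi,\omega)=\omega\chi_1+\chi_2^2$. For $Y\in\mathcal B$, \eqref{eq:pointwise} and \eqref{eq:split} give
\begin{equation}\label{eq:two}
\varphi(\chi(Y),\omega(Y))\leq C\tau^{T-\delta-1}\omega(Y)\int_{\mathcal A(Y)}\chi_1(Y')\dd z+C\tau^{2(T-\delta-1)}\Bigl(\int_{\mathcal A(Y)}\chi_2(Y')\dd z\Bigr)^2 .
\end{equation}
By \eqref{eq:BB} and \eqref{eq:Pi0}, the first term is at most
\[
C\tau^{T-1+(q+m_0-N-2\delta)}\int_{\mathcal A(Y)}\Pi\,\omega(Y')\chi_1(Y')\dd z .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:Pi1}, the second term is at most
\[
C\tau^{T-1+(T-N-2\delta)}(\log\tau)^{N-1}\int_{\mathcal A(Y)}\Pi\,\chi_2(Y')^2\dd z .
\]
By \eqref{eq:cond}, we have $q+m_0\leq T\leq N+2\delta$, so both exponents are at most $T-1$.

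Integrate \eqref{eq:two} over $\mathcal B$, apply \eqref{eq:Pi2}, and change variables from $Y$ to $Y'$ for fixed $z$. The Jacobian contributes $\tau^{-T}$, so
\[
\int_{\mathcal B}\varphi(\chi,\omega)\dd Y\leq C\frac{(\log\tau)^{N-1}}{\tau}\int\varphi\bigl(\bar\chi(Y'),\omega(Y')\bigr)\int_{|z|\leq1}\Pi'(Y',z)\dd z\dd Y' .
\]
Now \eqref{eq:Pi3} and \eqref{eq:dilate} yield \eqref{eq:absorb}.

\section{Proof of Lemma~\ref{lem:select}}\label{app:select}

Let $T=2p$ and fix $s\geq0$. Let $j$ be the smallest minimizer in the definition of $F_s(p)$, and put
\[
\delta=p-j,\qquad F=F_s(p)=\delta(N-j)+sjp .
\]
The pairs constructed below depend on $s$ only through finitely many integers of bounded size. They therefore form a finite set, and each satisfies $0\leq\beta\leq Cn$.

\subsection{The Case $(s-1)\delta\leq s$}

For every integer $u\geq0$,
\[
e_s(p+u,j+u)=F+u\bigl((s-1)\delta-su\bigr)\leq F .
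\]
Hence $F_s(p+u)\leq F$ if $j+u\leq N$. If $u>u_0\triangleq N-j$, then
\[
F_s(p+u)\leq e_s(p+u,N)\leq e_s(p+u_0,N)\leq F .
\]
So $F_s(m)\leq F$ for all $m\geq p$. Lemma~\ref{lem:sp}, with $k(h)$ chosen to attain $F_s(m(h))$, gives \eqref{eq:select}.

\subsection{The Case $(s-1)\delta>s$}

Here $s>1$ and $\delta\geq2$. We first show that
\begin{equation}\label{eq:facts}
N\geq2j+1,\qquad sj\leq N-j\leq sp,\qquad sj\leq\delta(N-2j).
\end{equation}
Suppose that $j\geq1$. From $e_s(p,j)<e_s(p,j-1)$ we get $(s-1)p<N-2j+1$. Together with $(s-1)\delta>1$, this gives $p<\delta(N-2j+1)$, that is, $j<\delta(N-2j)$. Hence $N\geq2j+1$ and
\[
(s-1)j<\frac{j(N-2j+1)}{p}\leq N-2j .
\]
It follows that $sj\leq N-j$ and $sj<(s-1)\delta j\leq\delta(N-2j)$. For $j=0$, these three bounds are trivial.

In both cases $j+1\leq\min\{p,N\}$. So $e_s(p,j+1)\geq e_s(p,j)$, which gives $sp\geq\delta+N-j-1\geq N-j$. This proves \eqref{eq:facts}.

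\subsubsection{Removing the lowest levels}
Let $m_0=p+\min\{j,\delta\}-1$. The levels at which $m(h)>m_0$ form an initial interval $[0,t)$. If $j\leq\delta$, then at these levels
\[
N(T-m)\leq N\delta=\delta(N-j)+j\delta\leq F .
\]
If $j>\delta$, then at these levels, by \eqref{eq:facts},
\[
sm(T-m)\leq s(p^2-\delta^2)=sjp+sj\delta\leq F .
\]
So one of the two operations in Lemma~\ref{lem:strip} adds at most $tF$ to $\beta+s\alpha$. It remains to find an admissible pair with $\beta+s\alpha\leq nF$ for profiles with $m(\cdot)\leq m_0$. For $n=0$, Lemma~\ref{lem:sp} gives the pair $(0,0)$. For $n>0$, let $\bar m=\frac1n\int_0^nm(h)\dd h$.

\subsubsection{Profiles with $\bar m\leq p$}
Apply Lemma~\ref{lem:sp} with $k(h)=\min\{m(h),j\}$. For $m<j$, \eqref{eq:facts} gives
\[
e_s(m,j)-e_s(m,m)=(j-m)\bigl(s(T-m)-(N-j)\bigr)\geq0 .
\]
Therefore
\[
\beta+s\alpha\leq\int_0^ne_s(m(h),j)\dd h=n\bigl(F+(\bar m-p)(N-j-sj)\bigr)\leq nF .
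\]

\subsubsection{Profiles with $\bar m>p$}
Write $\bar m=p+u+x$ with an integer $u\geq0$ and $0<x\leq1$, and put $q=j-u$. Since $\bar m\leq m_0\leq p+j-1$, we have $1\leq q\leq j$.

The conditions \eqref{eq:cond} hold. Indeed, $T-m_0\geq j+1$, and $N\geq2j+1$ gives $q\leq N$ and $T\leq N+2\delta$. Finally, $\delta+1\leq m_0\leq\delta+2j-1\leq\delta+N$.

Since $T-q-\bar m=\delta-x$, Lemma~\ref{lem:dual} provides the pair
\[
\alpha=nq(p+u+x),\qquad\beta=n\max\{(N-q)(\delta-x),\ q\delta\}.
\]
Let
\[
F'\triangleq\delta(N-q)+sq(p+u)=F-u\bigl((s-1)\delta+su\bigr)\leq F .
\]
Then
\[
\frac{\beta+s\alpha}{n}=F'+\max\bigl\{-x(N-q-sq),\ \ sqx-\delta(N-2q)\bigr\}.
\]
By \eqref{eq:facts} and $q\leq j$, both terms in the maximum are nonpositive. Hence $\beta+s\alpha\leq nF$, which proves Lemma~\ref{lem:select}.

\end{document}
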